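\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title{Descent for Brauer's theorem on forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
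A field is a \emph{Brauer field} if diagonal forms of each degree in enough variables have non-trivial zeros, and a \emph{Birch field} if this is so in each odd degree. Both properties are known to pass to finite extensions. We prove a theorem in the opposite direction: if some finite extension of $K$ is a Brauer field, then $K$ is a Birch field, and $K$ is itself a Brauer field unless it is formally real. The quadratic case of the first assertion answers a question of Lampert and Snowden. We also determine what becomes of Brauer's theorem in the real case. A field of characteristic zero has a finite Brauer extension if and only if any system of forms in enough variables restricts, on a subspace of prescribed dimension, to multiples of powers of a sum of squares. The proofs combine a count of zero divisors in the group ring of the Galois group with a tensor power argument.
\end{abstract}

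\maketitle
\tableofcontents

\section{Introduction}

The two basic existence theorems for forms in many variables are both reductions to the diagonal case. Brauer \cite{Brauer} showed that if a field has zeros for all long diagonal forms, then it has zeros for all systems of forms in enough variables. Birch \cite{Birch} did the same with only odd degrees allowed. Recent work \cite{BDS, LS, LSZ} has made the conclusions of these theorems much stronger. Less is known about their hypotheses, which have been verified for one family of fields at a time: by the circle method for number fields, by counting power classes for local fields, and by Tsen's argument for function fields.

The standard examples follow a pattern. The fields $\Q$, $\R$ and $\R(t)$ satisfy Birch's hypothesis. They fail Brauer's because they can be ordered, and they satisfy it once $\sqrt{-1}$ is adjoined. Lampert and Snowden \cite[\S 6]{LS} asked whether a field must satisfy Birch's hypothesis whenever a quadratic extension satisfies Brauer's. We show that the entire pattern is forced, for every field and for extensions of every finite degree. The existence of an ordering is the only obstruction to descending Brauer's theorem.

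\subsection{Statement of results}

We use the terminology of \cite{BDS, LS}, with one addition.

\begin{definition}
For a field $K$ and $d \ge 1$, let $N_K(d)$ be the least $n$ for which every form $a_1x_1^d+\cdots+a_nx_n^d$ over $K$ has a non-trivial zero in $K^n$, or $\infty$ if there is none. Then $K$ is a \emph{Brauer field} if all the $N_K(d)$ are finite, and a \emph{Birch field} if those with $d$ odd are finite. We call $K$ \emph{virtually Brauer} if it has a finite extension that is a Brauer field.
\end{definition}

Recall that $K$ is \emph{formally real} if $-1$ is not a sum of squares in $K$, and \emph{non-real} otherwise. Our main theorem places no restriction on the characteristic.

\begin{theorem} \label{main}
Let $K$ be a virtually Brauer field. Then:
\begin{enumerate}
\item $K$ is a Birch field.
\item $K$ is a Brauer field if and only if it is non-real.
\end{enumerate}
\end{theorem}

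In particular, Birch's theorem holds over the fixed field of any finite group acting on a Brauer field, and Brauer's theorem holds there if that field is non-real. Another consequence is an analogue of the Artin--Schreier theorem, with Brauer fields in place of algebraically closed fields.

\begin{corollary} \label{cor:main}
The following conditions on a field $K$ are equivalent:
\begin{enumerate}
\item $K$ is virtually Brauer.
\item Every non-real finite extension of $K$ is a Brauer field.
\item $K(\sqrt{-1})$ is a Brauer field.
\item Some finitely generated extension of $K$ is a Brauer field.
\end{enumerate}
\end{corollary}

The converse of Theorem~\ref{main}(a) is false (Proposition~\ref{prop:example}), which settles a second question from \cite[\S 6]{LS}. Odd degrees therefore do not detect virtually Brauer fields, and our second theorem identifies a property that does. For $x \in K^m$, put $|x|^2=x_1^2+\cdots+x_m^2$. We call a form on $K^m$ \emph{round} if it is a scalar multiple of a power of $|x|^2$. A round form of odd degree is thus zero.

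\begin{theorem} \label{round}
A field $K$ of characteristic zero is virtually Brauer if and only if, for all $d$, $r$ and $m$, there is a constant $C_{\ref*{round}}(d,r,m)$ with the following property. Given forms $f_1, \ldots, f_r$ of degrees at most $d$ on a $K$-vector space $V$ with $\dim V \ge C_{\ref*{round}}(d,r,m)$, there is a linear injection $K^m \to V$ under which every $f_k$ pulls back to a round form.
\end{theorem}

As in \cite{LS}, a constant carries the number of the statement that introduces it, and its existence is part of that statement. Constants may depend on the fields under discussion.

\begin{remark}
The closest earlier results concern quadratic forms. Springer \cite{Springer} showed that an anisotropic quadratic form stays anisotropic in an extension of odd degree, and Elman and Lam \cite{EL} proved going-down theorems for the finiteness of the $u$-invariant. In that setting, Springer's theorem reduces the problem to a Sylow $2$-subgroup of the Galois group, and so to quadratic extensions. No such reduction is available in general degree, and we treat an arbitrary Galois group directly. Theorem~\ref{main}(b) is also parallel to Serre's theorem \cite{Serre} that a torsion-free profinite group has the same cohomological dimension as its open subgroups.
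\end{remark}

\begin{remark}
For $K=\R$, the property in Theorem~\ref{round} is the polynomial Dvoretzky theorem conjectured by Gromov and Milman \cite{Milman}. It was proved by Dol'nikov and Karasev \cite{DK} using equivariant topology. Our proof uses no topology, but it shares with theirs the idea of averaging over similarity transformations.
\end{remark}

\begin{remark}
The proofs are effective, but the resulting bounds are very large, and we do not record them.
\end{remark}

\subsection{Comments on the proofs}

Suppose first that $K$ has characteristic zero and $L/K$ is quadratic, with $L$ a Brauer field. To solve $\sum a_ix_i^d=0$ in $K$, put $x_i=z_i+\bar{z}_i$ with $z_i \in L$. After expanding, it is enough to solve the equations
\begin{equation} \label{eq:intro}
\sum_i a_i z_i^{\,p} \bar{z}_i^{\,q}=0 \qquad (p+q=d)
\end{equation}
with some $x_i$ non-zero. These are not polynomial equations over $L$. However, the substitution $z=w^p\bar{w}^{-q}$ turns $z^p\bar{z}^q$ into $w^{p^2-q^2}$, so each equation with $p \ne q$ can be solved. A familiar argument with blocks of variables then solves all of these together. When $d$ is odd there are no other equations, and this already answers the question of Lampert and Snowden.

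For a Galois extension with group $G$, the exponents in \eqref{eq:intro} become elements of $\Z[G]$, and the substitution works for those that are invertible in $\Q[G]$. The main difficulty is that the others do occur, even in odd degree. Their equations need not be solvable, as the norm from $\bC$ to $\R$ shows.

We make no attempt to solve them, and use only the fact that they are rare. Replace $z+\bar{z}$ by a general element of a large space $W$ of polynomials in the conjugates of $z$. We find that every long diagonal form restricts, on a copy of $W$, to an element of a \emph{fixed} space $S$ of forms. This space is defined over the prime field, and $\dim S/\dim W$ is as small as we like. It remains to find one common zero of $S$.

In positive characteristic the Chevalley--Warning theorem supplies it. In characteristic zero, the bounds at our disposal require $\dim W$ to exceed a large power of $\dim S$. We bridge this gap by showing that pairs $(W,S)$ of the above kind are closed under tensor products. Passing to the middle exterior power then makes $\log \dim S/\log \dim W$ small, which gives a zero over $\Q(\sqrt{-1})$. To descend from $K(\sqrt{-1})$ to $K$, we use tensor products once more, this time to imitate a Gaussian random vector.

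\subsection{Outline}

The background we need is in \S \ref{s:bg}. In \S \ref{s:pairs} we introduce the pairs $(W,S)$ and study their tensor products, and in \S \ref{s:galois} we construct such pairs from a Galois extension. Theorem~\ref{main} is proved in \S \ref{s:end} and Theorem~\ref{round} in \S \ref{s:round}. Examples and questions are in \S \ref{s:examples}.

\section{Preliminaries on Brauer fields} \label{s:bg}

We rely on two results from the literature on Brauer fields. The first is \cite[Proposition~2.7]{BDS}, and follows quickly from Brauer's theorem.

\begin{proposition} \label{prop:up}
Every finite extension of a Brauer field is again a Brauer field.
\end{proposition}

\begin{proposition} \label{prop:poly}
For each $d \ge 1$ there are constants $A$ and $B$ such that any $h \ge 1$ forms of degree $d$ over $\Q(\sqrt{-1})$, in more than $Ah^B$ variables, have a non-trivial common zero over $\Q(\sqrt{-1})$.
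\end{proposition}

\begin{proof}
The field $\Q(\sqrt{-1})$ is a Brauer field by Peck \cite{Peck}, and Leep and Schmidt \cite{LeepSchmidt} proved Brauer's theorem with a bound polynomial in the number of forms. See also \cite{Wooley} and \cite[Theorem~1.3]{LSZ}.
\end{proof}

We also use the Chevalley--Warning theorem: over a finite field, $h$ forms of degree $d$ in more than $dh$ variables have a non-trivial common zero. In particular, finite fields are Brauer fields, so we may assume that $K$ is infinite when proving Theorem~\ref{main}.

\section{Unavoidable pairs} \label{s:pairs}

In this section we fix a field $K$, with prime field $F$, and a degree $d \ge 1$.

\subsection{Definitions}

For a finite dimensional vector space $W$, let $\cM(W)$ be the space of $d$-linear forms on $W$. A \emph{pair} $(W,S)$ consists of a finite dimensional $F$-vector space $W$ and an $F$-subspace $S \subset \cM(W)$. A subscript $K$ denotes extension of scalars, so that $S_K \subset \cM(W_K)$. For $a \in K^n$, define $D_a \in \cM(K^n)$ by
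\[
D_a(x^{(1)}, \ldots, x^{(d)}) = \sum_{i=1}^n a_i x^{(1)}_i \cdots x^{(d)}_i.
\]

\begin{definition} \label{defn:unav}
The pair $(W,S)$ is \emph{unavoidable} if for each $r \ge 1$ there is an $n$ with the following property: for any $a_1, \ldots, a_r \in K^n$, there is a $K$-linear injection $\phi \colon W_K \to K^n$ such that $\phi^*D_{a_k} \in S_K$ for all $k$.
\end{definition}

If $(W,S)$ is unavoidable and $\iota \colon W' \to W$ is an $F$-linear injection, then $(W', \iota^*S)$ is clearly unavoidable. We may also enlarge $S$. The link with Theorem~\ref{main} is the following observation.

\begin{lemma} \label{lem:zero}
Let $(W,S)$ be unavoidable. If some non-zero $w \in W_K$ satisfies $s(w, \ldots, w)=0$ for all $s \in S$, then $N_K(d)$ is finite.
\end{lemma}

\begin{proof}
Take $r=1$ in Definition~\ref{defn:unav}. Given $a \in K^n$, the vector $\phi(w)$ is a non-trivial zero of $\sum a_ix_i^d$.
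\end{proof}

\subsection{Tensor products}

Given $s \in \cM(W)$ and $s' \in \cM(W')$, we let $s \otimes s' \in \cM(W \otimes W')$ be the form taking $(w_1 \otimes w'_1, \ldots, w_d \otimes w'_d)$ to $s(w_1, \ldots, w_d)\,s'(w'_1, \ldots, w'_d)$.

\begin{proposition} \label{prop:tensor}
If $(W,S)$ and $(W',S')$ are unavoidable, then so is $(W \otimes W', S \otimes S')$.
\end{proposition}

\begin{proof}
Fix $r$, and let $s_1, \ldots, s_h$ span $S$, with $h \ge 1$. Let $n$ be the number that Definition~\ref{defn:unav} gives for $(W,S)$ and $r$, and let $n'$ be the number it gives for $(W',S')$ and $rh$. We show that $nn'$ works for the tensor product.

Regard $K^{nn'}$ as a direct sum of $n'$ copies of $K^n$. Given $a_1, \ldots, a_r \in K^{nn'}$, let $a_{k,b} \in K^n$ be the $b$th block of $a_k$. For each $b$ there is an injection $\phi_b \colon W_K \to K^n$ such that
\[
\phi_b^* D_{a_{k,b}} = \sum_{j=1}^h c_{k,j,b}\, s_j \qquad (1 \le k \le r)
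\]
for some scalars $c_{k,j,b} \in K$. These scalars make up $rh$ vectors $c_{k,j} \in K^{n'}$. There is therefore an injection $\psi=(\psi_1, \ldots, \psi_{n'}) \colon W'_K \to K^{n'}$ such that each $s'_{k,j}=\psi^*D_{c_{k,j}}$ belongs to $S'_K$. Define
\[
\Phi \colon W_K \otimes_K W'_K \to K^{nn'}, \qquad \Phi(w \otimes w') = \big( \psi_b(w')\,\phi_b(w) \big)_{1 \le b \le n'}.
\]
This is the composite of $\mathrm{id} \otimes \psi$ and $\bigoplus_b \phi_b$, so it is injective. The value of $\Phi^*D_{a_k}$ on $(w_1 \otimes w'_1, \ldots, w_d \otimes w'_d)$ is
\[
\sum_{b} \psi_b(w'_1) \cdots \psi_b(w'_d) \sum_j c_{k,j,b}\, s_j(w_1, \ldots, w_d)
= \sum_j s_j(w_1, \ldots, w_d)\, s'_{k,j}(w'_1, \ldots, w'_d).
\]
Hence $\Phi^*D_{a_k}=\sum_j s_j \otimes s'_{k,j}$ lies in $(S \otimes S')_K$.
\end{proof}

\subsection{Exterior powers}

A tensor power does not change the ratio $\log \dim S/\log \dim W$, but an exterior power can reduce it drastically.

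\begin{proposition} \label{prop:wedge}
Suppose $F=\Q$. Let $(W,S)$ be unavoidable, with $\dim W=m$ and $\dim S=h \ge 1$. For each $1 \le j \le m$ there is an unavoidable pair $(W',S')$ with
\[
\dim W' = \binom{m}{j}, \qquad \dim S' \le \binom{h+j-1}{j}.
\]
\end{proposition}

\begin{proof}
Let $W' \subset W^{\otimes j}$ be the space of alternating tensors, and let $S'$ be the image of the restriction map $S^{\otimes j} \to \cM(W')$. This pair is unavoidable by Proposition~\ref{prop:tensor}. If $\pi$ is a permutation of the $j$ factors, $s \in S^{\otimes j}$, and $w_1, \ldots, w_d \in W'$, then
\[
(\pi s)(w_1, \ldots, w_d) = s(\pi^{-1}w_1, \ldots, \pi^{-1}w_d) = \sgn(\pi)^d\, s(w_1, \ldots, w_d).
\]
The restriction map thus factors through $\Sym^j S$ if $d$ is even, and through $\bigwedge^j S$ if $d$ is odd. Both spaces have dimension at most $\binom{h+j-1}{j}$.
\end{proof}

\begin{corollary} \label{cor:thin}
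Suppose that $K$ has positive characteristic or contains $\sqrt{-1}$. If there is a sequence of unavoidable pairs $(W,S)$ with $\dim W \to \infty$ and $\dim S/\dim W \to 0$, then $N_K(d)$ is finite.
\end{corollary}

\begin{proof}
Write $m=\dim W$ and $h=\dim S$. By Lemma~\ref{lem:zero}, we may assume $h \ge 1$ throughout. If $F=\bF_p$, choose a pair with $m>dh$. The Chevalley--Warning theorem gives a non-zero $w \in W$ with $s(w, \ldots, w)=0$ for all $s \in S$, and Lemma~\ref{lem:zero} applies.

If $F=\Q$, apply Proposition~\ref{prop:wedge} with $j=\lfloor m/2 \rfloor$. Then $\dim W' \ge 2^m/(m+1)$, while $\dim S' \le \binom{m+h}{h}$. Since $h/m \to 0$, we have
\[
\log \binom{m+h}{h} \le h \Big( 1+\log \frac{m+h}{h} \Big) = o(m).
\]
Far enough along the sequence, we therefore have $\dim W' > A \binom{m+h}{h}^B$, with $A$ and $B$ as in Proposition~\ref{prop:poly}. That proposition gives a non-zero $w \in W' \otimes \Q(\sqrt{-1}) \subset W'_K$ with $s(w, \ldots, w)=0$ for all $s \in S'$, and Lemma~\ref{lem:zero} again applies.
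\end{proof}

\section{Galois characters} \label{s:galois}

We now construct unavoidable pairs. In this section $K$ is an infinite field with prime field $F$, and $L/K$ is a finite Galois extension such that $L$ is a Brauer field. We write $G$ for its Galois group and $g$ for the order of $G$.

\subsection{Set-up}

Put $\Lambda=\Z[G]$. An element $\chi=\sum_\sigma \chi_\sigma \sigma$ of $\Lambda$ defines a character
\[
\chi \colon L^{\times} \to L^{\times}, \qquad \chi(z)=\prod_{\sigma \in G} \sigma(z)^{\chi_\sigma}.
\]
We have $(\chi+\theta)(z)=\chi(z)\theta(z)$ and $(\chi\theta)(z)=\chi(\theta(z))$. Because $K$ is infinite, the elements of $G$ are algebraically independent as functions on $L$ \cite[Ch.~VI, \S 12]{LangAlg}. The functions $\chi$, for $\chi \in \Lambda$, are therefore linearly independent over $L$.

Let $\det \chi$ be the determinant of left multiplication by $\chi$ on $\Lambda$. We call $\chi$ \emph{regular} if $\det \chi \ne 0$, and \emph{singular} otherwise.

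\subsection{Regular characters}

Diagonal equations in regular characters can be solved simultaneously. The passage from one equation to several is the usual device of grouping variables into blocks, in the style of \cite{Brauer}.

\begin{lemma} \label{lem:regular}
Let $\chi_1, \ldots, \chi_t$ be regular, not necessarily distinct, and let $n \ge C_{\ref*{lem:regular}}(\chi_1, \ldots, \chi_t)$. For any $b_1, \ldots, b_t \in L^n$ there are a non-empty set $I \subset \{1, \ldots, n\}$ and elements $z_i \in L^{\times}$, for $i \in I$, such that
\[
\sum_{i \in I} b_{j,i}\, \chi_j(z_i)=0 \qquad (1 \le j \le t).
\]
\end{lemma}

\begin{proof}
It suffices to find one value of $n$ that works. The case $t=0$ is trivial. Suppose $t=1$, and put $e=|\det \chi_1|$. By Cramer's rule there is $\theta \in \Lambda$ with $\chi_1\theta=e$. For $n=N_L(e)$, the equation $\sum_i b_{1,i}w_i^e=0$ has a non-trivial solution in $L$. Let $I$ be its support and put $z_i=\theta(w_i)$. Then $\chi_1(z_i)=w_i^e$, as needed.

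Now let $t>1$. Suppose $n'$ works for $\chi_1, \ldots, \chi_{t-1}$ and $n''$ works for $\chi_t$. Divide $n=n'n''$ indices into $n''$ blocks of size $n'$. In the block $\beta$, choose a solution $(z_i)_{i \in I_\beta}$ of the first $t-1$ equations, and put $c_\beta=\sum_{i \in I_\beta} b_{t,i}\chi_t(z_i)$. Next, choose a non-empty set $J$ of blocks and $y_\beta \in L^{\times}$ with $\sum_{\beta \in J} c_\beta \chi_t(y_\beta)=0$. Since characters are multiplicative, the elements $y_\beta z_i$, for $\beta \in J$ and $i \in I_\beta$, satisfy all $t$ equations.
\end{proof}

We can also arrange for the solution to be in general position.

\begin{lemma} \label{lem:general}
Let $E \subset \Lambda$ be finite, and let $n \ge C_{\ref*{lem:general}}(E,r)$. For any $a_1, \ldots, a_r \in K^n$ there are $I \subset \{1, \ldots, n\}$ and $z_i \in L^{\times}$, for $i \in I$, such that:
\begin{enumerate}
\item $\sum_{i \in I} a_{k,i}\,\chi(z_i)=0$ for all $k$ and all regular $\chi \in E$.
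\item No non-zero function in the $L$-span of $E$ vanishes at all the $z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the $L$-span of $E$ in the space of functions on $L^{\times}$. Since $U$ has finite dimension, there are $p_1, \ldots, p_h \in L^{\times}$ at which no non-zero element of $U$ vanishes simultaneously. The space $U$ is stable under translation by $L^{\times}$, so $yp_1, \ldots, yp_h$ have the same property for every $y \in L^{\times}$.

Take $n=hn'$ with $n'$ large, and index the coordinates by pairs $(\beta, l)$ with $1 \le \beta \le n'$ and $1 \le l \le h$. By Lemma~\ref{lem:regular}, there are a non-empty set $J$ and $y_\beta \in L^{\times}$ such that
\[
\sum_{\beta \in J} \Big( \sum_{l=1}^h a_{k,(\beta,l)}\, \chi(p_l) \Big) \chi(y_\beta)=0
\]
for all $k$ and all regular $\chi \in E$. Now put $I=J \times \{1, \ldots, h\}$ and $z_{(\beta,l)}=y_\beta p_l$.
\end{proof}

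\subsection{Main result}

Let $F[\Lambda]$ be the group algebra of the additive group $\Lambda$. It has a basis of symbols $[\chi]$, with $[\chi][\theta]=[\chi+\theta]$, and $G$ acts on it by $\sigma[\chi]=[\sigma\chi]$. An element $w=\sum c_\chi[\chi]$ of $K[\Lambda]$ defines a function $w(z)=\sum c_\chi \chi(z)$ on $L^{\times}$, and this function determines $w$. Since $\sigma(w(z))=(\sigma w)(z)$, the function takes values in $K$ when $w$ is $G$-invariant.

\begin{proposition} \label{prop:galois}
Let $W$ be a finite dimensional $F$-subspace of $F[\Lambda]^G$. For $\chi \in \Lambda$, define $s_\chi \in \cM(W)$ by
\[
s_\chi(w_1, \ldots, w_d) = \text{the coefficient of $[\chi]$ in $w_1 \cdots w_d$},
\]
and let $S$ be the span of the $s_\chi$ with $\chi$ singular. Then $(W,S)$ is unavoidable.
\end{proposition}

\begin{proof}
Let $E$ be the finite set of all $\chi$ that occur in an element of $W$ or in a product of $d$ elements of $W$. Given $a_1, \ldots, a_r \in K^n$ with $n=C_{\ref*{lem:general}}(E,r)$, take $I$ and $z_i$ as in Lemma~\ref{lem:general}. Define $\phi \colon W_K \to K^n$ by $\phi(w)_i=w(z_i)$ for $i \in I$, and $\phi(w)_i=0$ otherwise. This map is injective by Lemma~\ref{lem:general}(b). For $w_1, \ldots, w_d \in W_K$ we have
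\[
(\phi^*D_{a_k})(w_1, \ldots, w_d) = \sum_{i \in I} a_{k,i}\, (w_1 \cdots w_d)(z_i) = \sum_{\chi \in E} c_{k,\chi}\, s_\chi(w_1, \ldots, w_d),
\]
where $c_{k,\chi}=\sum_{i \in I} a_{k,i}\chi(z_i) \in L$. By Lemma~\ref{lem:general}(a), only singular $\chi$ contribute. The left side and the values of the $s_\chi$ lie in $K$. Applying a $K$-linear projection $L \to K$ to the identity, we conclude that $\phi^*D_{a_k} \in S_K$.
\end{proof}

\begin{corollary} \label{cor:galois}
If $K$ has positive characteristic or contains $\sqrt{-1}$, then $K$ is a Brauer field.
\end{corollary}

\begin{proof}
Fix $d$. For an integer $H \ge 1$, let $\Lambda_H$ be the set of $\chi$ with $0 \le \chi_\sigma<H$ for all $\sigma$. Let $W$ consist of the elements of $F[\Lambda]^G$ supported on $\Lambda_H$, and let $S$ be as in Proposition~\ref{prop:galois}. The dimension of $W$ is the number of $G$-orbits on $\Lambda_H$, so $\dim W \ge H^g/g$.

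On the other hand, $s_\chi=0$ unless $\chi \in \Lambda_{dH}$. The function $\det \chi$ is a polynomial of degree $g$ in the $g$ coordinates of $\chi$, and it is non-zero since $\det 1=1$. By the Schwartz--Zippel bound, it has at most $g(dH)^{g-1}$ zeros in $\Lambda_{dH}$. Thus
\[
\frac{\dim S}{\dim W} \le \frac{g^2 d^{g-1}}{H}.
\]
Let $H \to \infty$ and apply Corollary~\ref{cor:thin}.
\end{proof}

\section{Finishing the proof of descent} \label{s:end}

\subsection{Removing the Galois hypothesis}

\begin{proposition} \label{prop:nonreal}
Let $K$ be virtually Brauer. If $K$ has positive characteristic then it is a Brauer field. If $K$ has characteristic zero then $K(\sqrt{-1})$ is a Brauer field.
\end{proposition}

\begin{proof}
We may assume $K$ is infinite. By Proposition~\ref{prop:up}, there is a finite normal extension $L/K$ such that $L$ is a Brauer field containing $\sqrt{-1}$. In characteristic zero, apply Corollary~\ref{cor:galois} to $L/K(\sqrt{-1})$.

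In characteristic $p$, let $K'$ be the fixed field of $\operatorname{Aut}(L/K)$. The extension $L/K'$ is Galois, so $K'$ is a Brauer field by Corollary~\ref{cor:galois}. The extension $K'/K$ is purely inseparable, so $K'^q \subset K \subset K'$ for some power $q$ of $p$. The field $K'^q$ is isomorphic to $K'$, and is thus a Brauer field. Any $N_{K'}(q)$ elements of $K'$ are linearly dependent over $K'^q$, by the definition of $N_{K'}(q)$. Hence $K$ is finite over $K'^q$, and Proposition~\ref{prop:up} applies.
\end{proof}

\subsection{The Gaussian pair}

It remains to pass from $K(\sqrt{-1})$ to $K$ in characteristic zero. Let $\xi$ be a standard Gaussian vector in $\R^m$. Its moments are integers, so the expectation $\bE[p(\xi)]$ makes sense, by linearity, for polynomials $p$ over any field of characteristic zero. Define $\Gamma_m \in \cM(\Q^m)$ by
\[
\Gamma_m(u_1, \ldots, u_d) = \bE\big[ \langle u_1, \xi \rangle \cdots \langle u_d, \xi \rangle \big].
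\]
This form is symmetric. It vanishes for $d$ odd, while for $d$ even $\Gamma_m(u, \ldots, u)$ is a positive multiple of $|u|^d$.

The next lemma is a version of the identity in Hilbert's solution of Waring's problem \cite{Hilbert}. We include the standard proof.

\begin{lemma} \label{lem:hilbert}
For any $m, e \ge 1$ there are $v_1, \ldots, v_t \in \Q^m$ such that $\frac{1}{t}\sum_{j=1}^t p(v_j)=\bE[p(\xi)]$ for every polynomial $p$ of degree at most $e$.
\end{lemma}

\begin{proof}
Let $\mu(v)$ be the vector of all non-constant monomials in $v$ of degree at most $e$, and put $\gamma=\bE[\mu(\xi)]$. Suppose $\gamma$ is not in the convex hull of $\mu(\Q^m)$. Then there is a non-zero linear functional $\lambda$ with $\lambda(\mu(v)) \ge \lambda(\gamma)$ for all $v \in \Q^m$. The polynomial $\lambda(\mu(v))-\lambda(\gamma)$ is non-constant, is non-negative on $\R^m$, and has Gaussian mean zero, which is impossible.

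Thus $\gamma$ is a convex combination of points of $\mu(\Q^m)$, and by Carath\'eodory's theorem we can take these to be affinely independent. The weights are then rational, since $\gamma$ is. Repeating points makes the weights equal.
\end{proof}

\begin{proposition} \label{prop:gauss}
Let $K$ be a virtually Brauer field of characteristic zero. Then the pair $(\Q^m, \Q\Gamma_m)$ is unavoidable, for all $m$ and $d$.
\end{proposition}

\begin{proof}
The field $L=K(\sqrt{-1})$ is a Brauer field by Proposition~\ref{prop:nonreal}. Suppose first that $L=K$. Divide the coordinates into $m$ large blocks. In each block, the given diagonal forms have a non-trivial common zero, by Lemma~\ref{lem:regular} with all $\chi_j$ equal to $d$. These $m$ vectors have disjoint supports, so each $D_{a_k}$ vanishes on their span. Thus even $(\Q^m,0)$ is unavoidable.

Now suppose that $L/K$ is quadratic, with Galois group $\{1,\sigma\}$. We proceed in three steps.

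\textit{One random variable.} We have $\det(p+q\sigma)=p^2-q^2$. Apply Proposition~\ref{prop:galois} to the space $W$ spanned by $[1+\sigma]$ and $[2]+[2\sigma]$. A product of $d$ elements of $W$ is supported on elements $p+q\sigma$ with $p+q=2d$, and the only singular one is $d+d\sigma$. Hence $(W, \Q s)$ is unavoidable, where $s=s_{d+d\sigma}$.

Let $\zeta$ be uniformly distributed on the complex unit circle, and put $X=\zeta+\zeta^{-1}$. The substitution $[p+q\sigma] \mapsto \zeta^{(p-q)/2}$, defined for $p \equiv q \pmod 2$, respects products and identifies $W$ with $\Q+\Q X$. Under this identification $s(w_1, \ldots, w_d)=\bE[w_1 \cdots w_d]$.

\textit{Independent copies.} Let $X_1, \ldots, X_t$ be independent copies of $X$. We identify $W^{\otimes t}$ with the rational polynomials in $X_1, \ldots, X_t$ of degree at most one in each variable. By independence, $s^{\otimes t}$ is again the expectation of the product. The pair $(W^{\otimes t}, \Q s^{\otimes t})$ is unavoidable by Proposition~\ref{prop:tensor}.

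\textit{Rotation invariance.} Take $v_1, \ldots, v_t$ from Lemma~\ref{lem:hilbert}, with $e=\max(d,2)$. For $1 \le l \le e$, the form $\sum_j \langle u, v_j \rangle^l = t\,\bE[\langle u, \xi \rangle^l]$ is round in $u$. The case $l=2$ shows that the $v_j$ span $\Q^m$, so the map
\[
\iota \colon \Q^m \to W^{\otimes t}, \qquad \iota(u)=\sum_{j=1}^t \langle u, v_j \rangle X_j
\]
is injective. Cumulants of independent variables add, so the $l$th cumulant of $\iota(u)$ is that of $X$ multiplied by $\sum_j \langle u, v_j \rangle^l$. For $l \le d$ this is a round form of degree $l$. The $d$th moment is a sum of products of cumulants whose orders add up to $d$, and so $\bE[\iota(u)^d]$ is a round form of degree $d$.

In characteristic zero a symmetric multilinear form is determined by its values on the diagonal. It follows that $\iota^*s^{\otimes t}$ is a rational multiple of $\Gamma_m$, which completes the proof.
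\end{proof}

\subsection{Final steps}

\begin{proof}[Proof of Theorem~\ref{main}]
In positive characteristic this is Proposition~\ref{prop:nonreal}. In characteristic zero, we apply Lemma~\ref{lem:zero} to the pair in Proposition~\ref{prop:gauss}. If $d$ is odd then $\Gamma_1=0$, so $N_K(d)$ is finite. This proves (a). If $K$ is non-real, then for some $m$ there is a non-zero $u \in K^m$ with $|u|^2=0$. We then have $\Gamma_m(u, \ldots, u)=0$ in every degree, so $K$ is a Brauer field. Finally, a formally real field has $N_K(2)=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A finite extension of a virtually Brauer field is virtually Brauer, by Proposition~\ref{prop:up}. Thus (a) implies (b), by Theorem~\ref{main}. Clearly (b) implies (c), and (c) implies (d).

Assume (d), and let $L$ be a Brauer field that is finite over a rational function field $K(t_1, \ldots, t_p)$. The latter has a valuation that is trivial on $K$ and has residue field $K$, namely the lexicographic order of vanishing. Extend it to $L$. The residue field $\kappa$ is finite over $K$. Given a diagonal form of degree $d$ over $\kappa$ in $N_L(d)$ variables, lift its coefficients to the valuation ring and take a non-trivial zero in $L$. After dividing by a coordinate of least valuation, this zero reduces to a non-trivial zero over $\kappa$. So $\kappa$ is a Brauer field, and (a) holds.
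\end{proof}

\section{Round subspaces} \label{s:round}

We turn to Theorem~\ref{round}. In this section $K$ has characteristic zero.

\subsection{Set-up}

For $d \ge 0$, let $\Sigma(d)$ be the statement that $C_{\ref*{round}}(d,r,m)$ exists for all $r$ and $m$. Constants are round, so $\Sigma(0)$ is trivial. We will show that $\Sigma(d-1)$ implies $\Sigma(d)$ when $K$ is virtually Brauer. The arithmetic input is the following restatement of Proposition~\ref{prop:gauss}.

\begin{lemma} \label{lem:cubature}
Suppose $K$ is virtually Brauer, and let $N=C_{\ref*{lem:cubature}}(d,r,M)$. For any $a_1, \ldots, a_r \in K^N$ there are vectors $\psi_1, \ldots, \psi_N$ spanning $K^M$ and scalars $c_1, \ldots, c_r \in K$ such that
\[
\sum_{i=1}^N a_{k,i}\, p(\psi_i) = c_k\, \bE[p(\xi)]
\]
for all $k$ and all forms $p$ of degree $d$ on $K^M$. Here $\xi$ is a standard Gaussian vector in $\R^M$.
\end{lemma}

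\begin{proof}
Proposition~\ref{prop:gauss} gives an injection $\phi \colon K^M \to K^N$ with $\phi^*D_{a_k}=c_k\Gamma_M$. Write $\phi(u)_i=\langle u, \psi_i \rangle$. The $\psi_i$ span because $\phi$ is injective. The identity holds when $p$ is a product of $d$ linear forms, and hence for all $p$.
\end{proof}

\subsection{Mixed terms}

Over a real field we cannot expect to remove the mixed terms of a form, but we can make them depend only on lengths. The order of choices in the following proof is taken from Birch \cite{Birch}.

\begin{lemma} \label{lem:mixed}
Suppose $\Sigma(d-1)$ holds. Let $f_1, \ldots, f_r$ be forms of degrees at most $d$ on $V$, with $\dim V \ge C_{\ref*{lem:mixed}}(d,r,M,N)$. Then there is a linear injection $(K^M)^N \to V$ under which each $f_k$ pulls back to
\begin{equation} \label{eq:mixed}
h_{k,1}(x_1)+\cdots+h_{k,N}(x_N)+P_k(|x_1|^2, \ldots, |x_N|^2).
\end{equation}
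Here $x_i \in K^M$, the $h_{k,i}$ are forms of degree $d$ that are zero if $\deg f_k<d$, and the $P_k$ are polynomials.
\end{lemma}

\begin{proof}
Define $n_1, \ldots, n_N$ recursively by
\[
\nu_i=n_1+\cdots+n_{i-1}+(N-i)M, \qquad n_i=C_{\ref*{round}}\big(d-1,\, r(\nu_i+1)^d,\, M\big).
\]
Choose linearly independent subspaces $V_1, \ldots, V_N$ of $V$ with $\dim V_i=n_i$, and restrict the $f_k$ to their sum. We replace $V_N, V_{N-1}, \ldots, V_1$, in that order, by copies of $K^M$.

When we come to $V_i$, the other summands have $\nu_i$ coordinates in total. As a polynomial in those coordinates, each $f_k$ has at most $(\nu_i+1)^d$ coefficients, and these are forms on $V_i$. By the choice of $n_i$, there is an injection $K^M \to V_i$ that makes all the coefficients of degree less than $d$ round. Consider a multi-homogeneous component of $f_k$ whose degree $e_i$ in the $i$th summand is less than $d$. It is now zero if $e_i$ is odd, and divisible by $|x_i|^{e_i}$ if $e_i$ is even. Later substitutions take place in other summands, and preserve this.

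At the end, a non-zero component with all $e_i<d$ is divisible by $\prod_i |x_i|^{e_i}$. Since it has the same degree as this product, it is a scalar multiple of it. Every other component has degree $d$ in a single summand. This gives \eqref{eq:mixed}.
\end{proof}

\subsection{Final steps}

We need a linear family of similarities, and the Hurwitz--Radon construction provides one. Put $M=2^m$, and identify $\Q^M$ with the exterior algebra of $\Q^m$, using the monomial basis. For $u \in \Q^m$, let $\rho(u)$ be the sum of exterior multiplication by $u$ and its transpose. Then $\rho(u)$ is symmetric and $\rho(u)^2=|u|^2$. Consequently
\begin{equation} \label{eq:hurwitz}
|\rho(u)\psi|^2=|u|^2\,|\psi|^2,
\end{equation}
and this identity persists over any field of characteristic zero. Also $\rho(u)1=u$, so $\rho$ is injective over any such field.

\begin{proof}[Proof of Theorem~\ref{round}]
Let $K$ be virtually Brauer, and assume $\Sigma(d-1)$. Fix $r$ and $m$. Put $M=2^m$, let $t$ be the number of monomials of degree $d$ in $M$ variables, and put $N=C_{\ref*{lem:cubature}}(d,rt,M)$. By Lemma~\ref{lem:mixed}, we may assume that $V=(K^M)^N$ and that each $f_k$ is given by \eqref{eq:mixed}.

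Write $h_{k,i}(x)=\sum_\alpha a_{k,\alpha,i}\,x^\alpha$. Apply Lemma~\ref{lem:cubature} to the $rt$ vectors $a_{k,\alpha} \in K^N$, obtaining vectors $\psi_i$ and scalars $c_{k,\alpha}$. Define
\[
\iota \colon K^m \to V, \qquad \iota(u)=(\rho(u)\psi_1, \ldots, \rho(u)\psi_N).
\]
This is injective, since the $\psi_i$ span $K^M$ and $\rho$ is injective. By \eqref{eq:hurwitz}, the last term of \eqref{eq:mixed} pulls back to a polynomial in $|u|^2$. The sum of the other terms pulls back to
\[
\sum_\alpha \sum_{i=1}^N a_{k,\alpha,i}\, (\rho(u)\psi_i)^\alpha = \sum_\alpha c_{k,\alpha}\, \bE\big[ (\rho(u)\xi)^\alpha \big].
\]
Each expectation on the right is a form in $u$ with rational coefficients, so it is determined by its values at real $u$. For real $u$, the identity \eqref{eq:hurwitz} shows that $\rho(u)\xi$ has the same distribution as $|u|\,\xi$. The expectation is therefore $|u|^d\,\bE[\xi^\alpha]$, which is round (and zero when $d$ is odd). Thus $f_k \circ \iota$ is round, and $\Sigma(d)$ holds.

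Conversely, suppose $\Sigma(d)$ holds for all $d$. A diagonal form of degree $d \ge 1$ over $K(\sqrt{-1})$ can be written as $f_1+\sqrt{-1}\,f_2$, with $f_1$ and $f_2$ defined over $K$. If it has at least $C_{\ref*{round}}(d,2,2)$ variables, then both $f_k$ become round under some injection $\iota$ of $K^2$. The non-zero vector $\iota(1, \sqrt{-1})$ is then a zero of the form. Hence $K(\sqrt{-1})$ is a Brauer field.
\end{proof}

\section{Examples of virtually Brauer fields} \label{s:examples}

Recall that a field is $C_i$ if every form of degree $d \ge 1$ in more than $d^i$ variables has a non-trivial zero.

\begin{proposition} \label{prop:Ci}
Suppose some finite extension of $K$ is a $C_i$ field. Then every finitely generated extension $K'$ of $K$ is a Birch field, and is a Brauer field if it is non-real.
\end{proposition}

\begin{proof}
Let $L/K$ be a finite extension that is $C_i$. A compositum $K'L$ is finitely generated over $L$, so it is $C_j$ for some $j$ by the Lang--Nagata theorem \cite[Ch.~3]{Greenberg}. It is also finite over $K'$, so Theorem~\ref{main} applies.
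\end{proof}

For $K=\R$ the first assertion was proved in \cite[\S 6]{LS}. The proposition also applies to the field of all totally real algebraic numbers: adjoining $\sqrt{-1}$ to it gives a pseudo-algebraically closed field \cite{Pop}, which is $C_1$ by Koll\'ar \cite{Kollar}.

On the other hand, Theorem~\ref{main} does not account for all Birch fields.

\begin{proposition} \label{prop:example}
There is a Birch field with no finitely generated extension that is a Brauer field.
\end{proposition}

\begin{proof}
Let $K_0=\bC(t_1, t_2, \ldots)$, and let $K$ be the fixed field of a Sylow $2$-subgroup of the absolute Galois group of $K_0$. Every finite extension of $K$ has degree a power of $2$, so every polynomial of odd degree over $K$ has a root. Hence $N_K(d) \le 2$ for odd $d$.

The forms $t_1x_1^2+\cdots+t_nx_n^2$ have no non-trivial zeros over $K_0$, as one sees by clearing denominators and comparing leading monomials. Since $K$ is a union of extensions of $K_0$ of odd degree, Springer's theorem \cite{Springer} shows that they have none over $K$. Thus $K=K(\sqrt{-1})$ is not a Brauer field, and Corollary~\ref{cor:main} finishes the proof.
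\end{proof}

\begin{remark} \label{rmk:two}
If $L/K$ is Galois of degree a power of $2$ and $L$ is only a Birch field, then $K$ is still a Birch field. Indeed, $\bF_2[G]$ is then a local ring, so $\det \chi$ is odd whenever the coefficients of $\chi$ have odd sum. The proof of Lemma~\ref{lem:regular} uses only the numbers $N_L(|\det \chi_j|)$. For $d$ odd, the proof of Proposition~\ref{prop:galois} therefore applies to the line $W$ spanned by $\sum_\sigma [\sigma]$, and it gives $S=0$.
\end{remark}

\begin{question}
Our method leaves the following problems open.
\begin{enumerate}
\item Does Remark~\ref{rmk:two} hold for an arbitrary finite extension $L/K$?
\item Let $K$ be non-real and $L/K$ finite. If $N_L(e)$ is finite for all $e \le d$, must $N_K(d)$ be finite? Our proof uses forms over $L$ of degree much larger than $d$.
\end{enumerate}
\end{question}

\end{document}
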